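# Optimal design of phase III survival trials from an unvalidated short-term binary response

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase III cancer trial is often planned when the only established effect of the treatment is on a short-term binary response. Existing sample size formulae require a guess of the survival curves of responders and non-responders, and the tests behind them are generally inefficient. We remove both drawbacks. We construct a design whose type I error for survival is at most $\alpha$ in finite samples, whatever the relation between response and survival. Suppose that the benefit acts through the response. Given only the response rates, the design then asymptotically reaches its nominal power with the smallest sample size available to any valid test that knows the true curves. We also find the limits of this phenomenon. Let $\rho$ be the correlation between treatment and response, and let the survival benefit have $d$ free parameters. Not knowing them inflates the minimax sample size by a factor of order $\sqrt d$ for tests that ignore the response, but only $1+\rho\sqrt d$ for tests that use it. The inflation vanishes if and only if $\rho^2d\to0$.

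## 1. Introduction

In early breast cancer, a neoadjuvant treatment can receive accelerated approval because it increases the rate of pathologic complete response (pCR). A benefit in survival must then be confirmed. Patients with pCR live longer, but across trials a gain in pCR has predicted the gain in survival poorly [1]. The confirmatory test therefore cannot assume that pCR is a valid surrogate.

Hatzis et al. [2] and Abberbock et al. [3] studied how a gain in pCR translates into power for survival. Bofill Roig, Shen and Gómez Melis [4] wrote the survival curve of each arm as a mixture over responders and non-responders. They derived the sample size of the test based on restricted mean survival times (RMST). Their formula needs the survival curves by response, which are usually the least certain inputs.

This leaves two questions. How small can the confirmatory trial be? And can that size be reached from the response rates alone, without trusting the response as a surrogate?

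Earlier work suggests a negative answer to the second question. The best weighted log-rank test depends on the unknown shape of the benefit [5]. The RMST and log-rank tests each favour particular shapes [6]. Tests that estimate or combine several shapes [7, 8] are limited by the fact that no test has good local power in many orthogonal directions [9].

Short-term outcomes have been used to recover information lost to censoring [10, 11], to build joint models for seamless designs [12, 13], and to modify sample sizes. The last use can inflate the type I error [14] and needs special methods [15]. To our knowledge, none of these methods has been shown to match a design that knows the true survival curves.

In this paper, we show that such a match is possible. When the benefit acts through the response, it is the product of two associations: treatment with response, and response with survival. Each factor is much easier to estimate than the product. The two estimates determine the weights and the size of a test that compares only survival between the arms. The error in each estimate is multiplied by the other factor, which is small. If the response is misleading, power can be lost, but the level is unaffected.

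The construction borrows several devices: Fisher's self-designing trials [16], weights learned from earlier patients as in testing by betting [17], and Skorokhod's embedding. Estimating the direction of a test from a stronger auxiliary signal has analogues in instrumental variables [18] and in learning with privileged information [19]. The variance inflation of a true endpoint relative to a perfect surrogate is discussed in [20]. Our lower bounds build on Ingster's method [21], here with mixtures under both hypotheses. Theorem 1 is a standard Neyman–Pearson benchmark. The main new results are Theorems 3 and 4 and Corollary 1.

Section 2 gives the notation. Section 3 presents the design, its optimality and its limits. Section 4 illustrates the results with the NOAH trial, and Section 5 is a short discussion. All proofs are in the Supplementary Material.

## 2. Notation and Assumptions

Patients are independent and identically distributed. A fair coin assigns each to control ($A=-1$) or intervention ($A=1$). Let $X\in\{0,1\}$ be the response, $T$ the survival time and $C\le\tau<\infty$ the censoring time. We observe $(A,X,Y)$, where
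$$Y=(\min(T,C),\,1\{T\le C\}).$$
Within each arm $T$ and $C$ are independent, and $C$ has the same law in both arms. With $S^{(0)}$ and $S^{(1)}$ the survival functions under control and intervention, we test
$$H_0:\ S^{(0)}(t)=S^{(1)}(t)\quad\text{for all }t\in[0,\tau].$$
Under $H_0$, the outcome $Y$ is independent of $A$. The response may depend on $(A,T,C)$ in any way. In particular, $H_0$ contains treatments that greatly increase the response rate and do nothing for survival.

Fix $\alpha,\beta\in(0,1/2)$. Let $z_\alpha$ be the upper $\alpha$ quantile of the standard normal distribution function $\Phi$, and put $\sigma=z_\alpha+z_\beta$. A test or sequential design is *valid* if it rejects with probability at most $\alpha$ under every law in $H_0$.

Under the alternatives, $C$ is independent of $(A,X,T)$. We follow the settings of [4].

- In **setting I**, the survival functions $S_r$ of responders and $S_{nr}$ of non-responders are the same in both arms. This is Prentice's condition [22].
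- In **settings II–IV**, the intervention also improves survival stochastically among responders, non-responders, or both.

No parametric form is assumed.

### 2.1 Effect size in terms of the short-term response

Let $p^{(0)},p^{(1)}$ be the response rates, $\delta=p^{(1)}-p^{(0)}$, and $p=(p^{(0)}+p^{(1)})/2$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$ under the pooled law of $Y$. Define
$$\mu(y)=E(A\mid Y=y),\qquad m(y)=P(X=1\mid Y=y)-p,$$
$$\kappa=\frac{\delta}{2p(1-p)},\qquad \rho=\frac{\delta}{2\sqrt{p(1-p)}},\qquad R^2=\frac{\|m\|^2}{p(1-p)}.$$
The function $\mu$ describes the treatment effect on survival. The number $\rho$ is the correlation of $A$ and $X$, and $R^2$ is the fraction of the variance of $X$ explained by $Y$.

We always have $E(A\mid X)=\kappa(X-p)$. In setting I, $A$ and $Y$ are independent given $X$, so
$$\mu=\kappa m,\qquad \|\mu\|^2=\rho^2R^2. \tag{1}$$

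Limits are taken along arbitrary sequences of laws with $\delta\to0$ and $p$ bounded away from 0 and 1. The survival curves may change along the sequence unless we say that they are fixed.

## 3. Sample size based on the short-term response

### 3.1 The smallest possible sample size

For $\delta,R>0$, put
$$n_*=\frac{(z_\alpha+z_\beta)^2}{\rho^2R^2}. \tag{2}$$

**Theorem 1.** *In setting I, if $n\rho^2R^2$ is bounded, every valid test on $n$ patients has power at most*
$$\Phi(\sqrt n\,\rho R-z_\alpha)+o(1). \tag{3}$$
*This includes tests that use the responses and are tailored to the true curves. Hence no valid design rejects with asymptotic probability $1-\beta$ within $cn_*$ patients, for any $c<1$.*

We say that a design *attains* $n_*$ if it rejects within $(1+o(1))n_*$ patients with probability tending to $1-\beta$.

If the curves have densities $f_r,f_{nr}$, and $f,S$ are the pooled density and survival function, then $n_*=4\sigma^2/(\delta^2I)$, where
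$$I=\int_0^\tau P(C\ge t)\frac{\{f_r(t)-f_{nr}(t)\}^2}{f(t)}\,dt+E\,\frac{\{S_r(C)-S_{nr}(C)\}^2}{S(C)}.$$
A test based on a fixed centred score $w(Y)$ needs asymptotically $n_*/\mathrm{corr}\{w(Y),m(Y)\}^2$ patients. The RMST and log-rank tests are asymptotically of this form, so they attain $n_*$ only when their score is proportional to $m$.

### 3.2 Test statistic

Choose a partition of the values of $Y$ into $d$ cells and a run-in size $j_0\ge1$. Patient $j$ receives a weight function $b_j$ computed from the earlier patients. For $j\le j_0$, set $b_j=0$. For $j>j_0$, proceed as follows, taking empty averages to be zero.

1. From the earlier even-numbered patients, let $\hat m_j(y)$ be the response rate in the cell of $y$ minus the overall response rate.
2. If the response rates are *supplied*, let $\hat\kappa_j=\tilde\kappa$ be the value of $\kappa$ that they imply. If they are *estimated*, use the earlier odd-numbered patients. Let $\hat\kappa_j$ be the mean of $A$ among responders minus its mean among non-responders.
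3. Let $b_j=\hat\kappa_j\hat m_j$, truncated to $[-1,1]$.

Put $u_j=A_jb_j(Y_j)$ and $M_j=u_1+\dots+u_j$. A patient's own response never enters that patient's term. In essence, we stop when $\sum u_j^2$ reaches $\sigma^2$ and reject if $M_j>z_\alpha\sigma$. The following interpolation makes this rule exact.

Let $W_1,W_2,\dots$ be independent of each other and of the data. Each is a standard Brownian motion, run until it leaves $(-1,1)$ and conditioned to leave at $1$. Its duration $\theta_j$ has $E\theta_j=1$ and $E\theta_j^2=5/3$. Put $t_j=\sum_{i\le j}u_i^2\theta_i$ and
$$B(t_{j-1}+u_j^2s)=M_{j-1}+u_jW_j(s),\qquad 0\le s\le\theta_j.$$
The sample size $N$ is the first $j$ with $t_j\ge\sigma^2$. We reject $H_0$ if $N<\infty$ and
$$B(\sigma^2)>z_\alpha\sigma. \tag{4}$$
A cap $\bar n$ may be imposed. If it is reached first, we set $N=\bar n$ and continue $B$ up to time $\sigma^2$ by an independent Brownian motion.

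**Theorem 2.** *The design is valid for every choice of $d$, $j_0$, $\tilde\kappa$ and $\bar n$. With a finite cap, it rejects with probability exactly $\alpha$ under every law in $H_0$.*

### 3.3 Sample size and power

Let $m_d$ be the projection of $m$ on the functions that are constant on cells, and put $\eta=\|m-m_d\|^2/\|m\|^2$.

**Theorem 3.** *Let $\delta,R>0$, and let the cap, if any, be at least $(1-o(1))n_*$. Suppose that*
$$j_0/n_*\to0,\qquad \eta\to0,\qquad \rho^2d\log(n_*/j_0)\to0. \tag{5}$$
*If the response rates are supplied, suppose that $\tilde\kappa/\kappa\to1$. If they are estimated, suppose that*
$$d/j_0\to0,\qquad R^2\log(n_*/j_0)\to0. \tag{6}$$

*(a) In setting I, $N/n_*\to1$ in probability and the power tends to $1-\beta$. Thus the design attains $n_*$.*

*(b) In settings II–IV, suppose also that $\|\mu\|=O(\rho R)$ and that $P(X=1\mid T=t)$ is nondecreasing in $t$. Then $N/n_*\to1$ in probability, with $n_*$ given by (2), and the power is at least $1-\beta-o(1)$.*

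Under (6), the design is told neither the size nor the shape of the benefit. For fixed curves, no regularity condition is needed at all.

**Corollary 1.** *In setting I, fix $p^{(0)}\in(0,1)$, the censoring law, and any $S_r,S_{nr}$ that give different laws of $Y$.*

*(a) There is a valid design, depending only on $(p^{(0)},\delta,\alpha,\beta,\tau)$, that attains $n_*$ as $\delta\to0$.*

*(b) There is a valid test on $n$ patients, depending only on $(n,\alpha,\tau)$, whose power equals the bound (3), up to $o(1)$, whenever $0\le\delta=O(n^{-1/2})$.*

By part (b), a single survival test is asymptotically most powerful against every benefit that acts through the response.

### 3.4 Sample size with and without the response

We now show that the response is indispensable and that the conditions of Theorem 3 cannot be substantially weakened.

For $0<\rho,R\le1/2$ and even $d$, let $\mathcal P(\rho,R,d)$ consist of the laws in setting I with these values of $\rho$ and $R$ such that:

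- $p=1/2$, $S_r\ge S_{nr}$ and $C=\tau$;
- the pooled law of $T$ is uniform on $(0,\tau)$;
- $m$ is constant on each of $d$ equal subintervals of $(0,\tau)$.

All these laws have the same $n_*$. Let $n_{\rm with}$ be the least $n$ for which some valid test has power at least $1-\beta$ throughout the class. Define $n_{\rm without}$ in the same way for tests that ignore $X$.

**Theorem 4.**

*(a) Up to constant factors depending only on $\alpha$ and $\beta$,*
$$n_{\rm with}\asymp(1+\rho\sqrt d)\,n_*,\qquad n_{\rm without}\asymp\sqrt d\;n_*.$$

*(b) As $\rho\to0$, there are valid tests on $(1+o(1))n_*$ patients whose minimum power over $\mathcal P(\rho,R,d)$ tends to $1-\beta$ if and only if $\rho^2d\to0$.*

*(c) Let $P_\delta$ and $P_{2\delta}$ be laws in setting I with the same $p$, $S_r$, $S_{nr}$ and censoring, and with response differences $\delta$ and $2\delta$. If $R$ is bounded away from zero, no valid design attains the respective values of $n_*$ at both. A valid design that ignores $X$ cannot do so for any $R$.*

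The response therefore reduces the minimax sample size by a factor of order $\min(\sqrt d,1/\rho)$. This factor is unbounded and is obtained at no cost in validity. It is also present when nobody is censored, so it is distinct from the gain in [10, 11].

Part (c) and Theorem 3 have a surprising consequence. To learn the optimal size during the trial, the patient-level association must be weak: $R\to0$. Only then is the effect on response visible long before the effect on survival.

## 4. Motivating Example: The NOAH trial

We use the summaries of the NOAH trial [23] reported in [4]. The pCR rates were $0.19$ and $0.38$, which give $p=0.285$ and $\rho=0.21$. Take $\alpha=0.05$ and $\beta=0.2$. For a calculation by hand, reduce $Y$ to the event-free status at five years and ignore censoring.

| Curves assumed for setting I | $S_r(5)$ | $S_{nr}(5)$ | $R^2$ | $n_*$ |
|---|---|---|---|---|
| Chemotherapy arm | 0.55 | 0.41 | 0.016 | about 8650 |
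| Trastuzumab arm | 0.87 | 0.38 | 0.196 | about 710 |

Two plausible inputs from one trial give sizes that differ by a factor of twelve. The design of Corollary 1(a) does not require a choice between them.

The choice of test also matters within the exponential model of [4]. Take complete follow-up, and let the ratio of the responders' hazard to the non-responders' hazard tend to zero. Then $m(Y)$ tends to $X-p$. The squared correlations of $X$ with the mean score $T$ and the log-rank score $-\log S(T)$ tend to
$$\frac{1-p}{2-p}\qquad\text{and}\qquad\frac{p\log^2p}{1-p}.$$
At $p=0.285$, these tests need $2.4\,n_*$ and $1.6\,n_*$ patients, respectively. These figures come from asymptotic formulae, not from simulations.

## 5. Discussion

If the survival curves are known, the most powerful test does not use the response. If they are unknown, the response can remove the whole cost of not knowing them. It need not have been validated for this purpose, because only power depends on surrogacy.

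The results have the following limits.

- Validity holds in finite samples, but optimality is asymptotic and concerns setting I. A benefit that bypasses the response may be missed. Reserving part of $\alpha$ for a permutation log-rank test protects against this.
- We assume equal allocation and a common censoring law.
- Our $H_0$ allows censoring to be associated with response. If one excludes this, imputation [10, 11] can give a further gain, which Theorem 1 does not cover. The distinction disappears when $C=\tau$.
- The sample size $N$ counts analysed patients. Those recruited while the $N$th patient is being followed are additional. The fixed-size test of Corollary 1(b) has no such overrun.
- The test is randomized, although the proof shows that $B(\sigma^2)-M_N\to0$ under the conditions of Theorem 3.

## Supplementary Material

### A. Proof of Theorem 1

By (1) and passage to subsequences, Theorem 1 follows from the first part of the next lemma. For a sequential design, rejection within $n$ patients is a valid test on $n$ patients.

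**Lemma A.** *Consider alternatives $P$ with $\sup|\mu|\to0$ and $\sqrt n\|\mu\|\to s<\infty$. Valid tests $\phi$ on $n$ patients satisfy $\limsup E_P\phi\le\Phi(s-z_\alpha)$. If $s>0$ and $E_P\phi\to\Phi(s-z_\alpha)$, then*
$$E_P\big|\phi-1\{Z>z_\alpha\}\big|\to0,\qquad\text{where } Z=\frac{\sum_{j\le n}A_j\mu(Y_j)}{\sqrt n\,\|\mu\|}.$$

*Proof.* Define $P_0$ as follows. Draw $A$, $T$ and $C$ independently from their pooled laws under $P$. Then draw $X$ from its conditional law given $(A,Y)$ under $P$. This law belongs to $H_0$, and the likelihood ratio of $P$ to $P_0$ on $n$ patients is
$$L=\prod_{j\le n}\{1+A_j\mu(Y_j)\},\qquad E_0L^2=(1+\|\mu\|^2)^n\to e^{s^2}.$$
If $s=0$, then $E_0(L-1)^2\to0$ and the claim follows.

Let $s>0$. By Lindeberg's theorem, $Z$ converges to $N(0,1)$ under $P_0$ and to $N(s,1)$ under $P$. A Taylor expansion gives $\log L=sZ-s^2/2+o(1)$ in $P_0$-probability. Since $E_0L^2$ is bounded, events that are negligible under $P_0$ are negligible under $P$.

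Put $c=\exp(sz_\alpha-s^2/2)$ and $\phi^*=1\{L>c\}$. Then $E_0\phi^*\to\alpha$ and $E_P\phi^*\to\Phi(s-z_\alpha)$. Since $E_0\phi\le\alpha$,
$$0\le E_0\{|\phi^*-\phi|\,|L-c|\}=E_P(\phi^*-\phi)-cE_0(\phi^*-\phi)\le E_P(\phi^*-\phi)+o(1).$$
This proves the bound. If the bound is attained, the second expression tends to zero. The limit law of $L$ is continuous, so $E_0|\phi^*-\phi|\to0$, and the same holds under $P$. ∎

### B. Proof of Theorem 2

Fix a law in $H_0$. We generate the trial from a standard Brownian motion $B$ and independent auxiliary variables.

Suppose that patients $1,\dots,j-1$ have been generated by the stopping time $t_{j-1}$. They determine $b_j$. Draw $Y_j$ from its law, and run $B$ until the first time $t_j$ at which it has moved a distance $|b_j(Y_j)|$. Define $A_j$ by
$$B(t_j)-B(t_{j-1})=A_jb_j(Y_j).$$
If $b_j(Y_j)=0$, toss a fair coin instead. Finally, draw $X_j$ from its conditional law given $(A_j,Y_j)$.

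By the strong Markov property and symmetry, $A_j$ is a fair sign independent of $Y_j$ and of the past. Given these variables, the path segment, divided by $u_j$ and rescaled in time, has the law of $W_j$. The data and the interpolating path therefore have exactly the joint law specified in Section 3.2. After a cap, $B$ simply continues.

Rejection implies $B(\sigma^2)>z_\alpha\sigma$, an event of probability $\alpha$. With a finite cap, the two events coincide. ∎

### C. Proofs of Theorem 3 and Corollary 1

We regard the weights as defined on an infinite sequence of patients, regardless of stopping.

**Lemma B.** *Let $b^*$ be a nonrandom function with $\sup|b^*|\to0$ and $\|b^*\|>0$, and put $n_0=\sigma^2/\|b^*\|^2$. Suppose that $\|\mu\|=O(\|b^*\|)$, that the cap is at least $(1-o(1))n_0$, and that*
$$\varepsilon:=\sum_{j\le2n_0}E\|b_j-b^*\|^2\to0.$$
*Then $N/n_0\to1$ in probability, and the power is*
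$$\Phi\Big(\sigma\frac{\langle b^*,\mu\rangle}{\|b^*\|^2}-z_\alpha\Big)+o(1).$$

*Proof.* Define $u_j^*$, $M_j^*$ and $t_j^*$ with $b^*$ in place of $b_j$ and with the same $\theta_j$. All sums and maxima below are over $j\le2n_0$.

The triangle inequality gives
$$\max_j\big|\sqrt{t_j}-\sqrt{t_j^*}\big|^2\le\sum_j(u_j-u_j^*)^2\theta_j,$$
and the right side has mean $\varepsilon$. For fixed $a\in(0,2]$, the variable $t^*_{\lfloor an_0\rfloor}$ has mean $a\sigma^2+o(1)$ and variance $O(\sup|b^*|^2)$. Hence $t_{\lfloor an_0\rfloor}\to a\sigma^2$ in probability. It follows that $N/n_0\to1$ and that any time added after the cap tends to zero in probability.

Moreover,
$$\max_j|u_j|\le\sup|b^*|+\Big\{\sum_j(u_j-u_j^*)^2\Big\}^{1/2}\to0$$
in probability. Within its $j$th segment, $B$ stays within $2|u_j|$ of $M_j$. Thus $B(\sigma^2)-M_N\to0$ in probability.

Given the past, $u_j-u_j^*$ has mean $\langle b_j-b^*,\mu\rangle$ and second moment $\|b_j-b^*\|^2$. Doob's inequality and the Cauchy–Schwarz inequality give
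$$E\max_j|M_j-M_j^*|\le2\sqrt\varepsilon+\|\mu\|\sqrt{2n_0\varepsilon}\to0.$$

The $u_j^*$ are independent and identically distributed, with mean $O(1/n_0)$ and variance $(1+o(1))\sigma^2/n_0$. Since $N/n_0\to1$, Kolmogorov's inequality gives $M_N^*-M^*_{\lfloor n_0\rfloor}\to0$ in probability. By Lindeberg's theorem, $M^*_{\lfloor n_0\rfloor}$ is asymptotically normal with mean $n_0\langle b^*,\mu\rangle$ and variance $\sigma^2$. The power formula follows from (4). ∎

**Lemma C.** *Let $b^*=\kappa m$, with $\sup|b^*|\le1$. Under any law, for $n\ge j_0$, the estimated version satisfies*
$$\sum_{j\le n}E\|b_j-b^*\|^2\le K\Big\{(j_0+n\eta)\|b^*\|^2+\kappa^2d\log\frac n{j_0}+\Big[R^2\log\frac n{j_0}+\frac d{j_0}\Big]\Big\},$$
*where $K$ depends only on a lower bound for $p(1-p)$. The supplied version satisfies the same inequality with $\tilde\kappa$ in place of $\kappa$, also in $b^*$, and without the square bracket.*

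*Proof.* We use the usual calculation for partitioning estimates [24]. An average of $J$ independent and identically distributed variables in $[-1,1]$ has mean squared error at most $2/(J+1)$, including when $J=0$. If $J$ is binomial with parameters $k$ and $w$, then $E\{1/(J+1)\}\le1/\{(k+1)w\}$.

Each estimate for patient $j$ uses $k$ patients, with $k+1\ge j/2$. Also, $\hat m_j-m_d$ is orthogonal to $m-m_d$. Consequently,
$$E\|\hat m_j-m\|^2\le\frac{16d}j+\eta\|m\|^2,\qquad E(\hat\kappa_j-\kappa)^2\le\frac8{jp(1-p)}. \tag{7}$$

The two estimates are independent, and
$$\hat\kappa_j\hat m_j-\kappa m=\hat\kappa_j(\hat m_j-m)+(\hat\kappa_j-\kappa)m.$$
Truncation can only reduce the error, and $\eta\le1$. So for $j>j_0$,
$$E\|b_j-b^*\|^2\le K\Big(\eta\|b^*\|^2+\frac{\kappa^2d}j+\frac{R^2}j+\frac d{j^2}\Big).$$
For the supplied version, the first bound in (7) alone gives the first two terms. Each $j\le j_0$ contributes $\|b^*\|^2$. Summing proves the lemma. ∎

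*Proof of Theorem 3.* Take $b^*=\kappa m$ in the estimated version and $b^*=\tilde\kappa m$ in the supplied version. Then $n_0/n_*\to1$. Lemma C, together with (5) and, where relevant, (6), gives $\varepsilon\to0$. So Lemma B applies.

In setting I, (1) gives $\langle b^*,\mu\rangle/\|b^*\|^2\to1$. The limiting power is $\Phi(\sigma-z_\alpha)=1-\beta$, which proves (a).

For (b), conditioning on $X$ gives
$$\langle m,\mu\rangle=E\{Am(Y)\}=\kappa\|m\|^2+E\,\mathrm{cov}\{A,m(Y)\mid X\}.$$
Let $r(t)=P(X=1\mid T=t)$. Since censoring is independent of $(X,T)$,
$$m(t,1)=r(t)-p,\qquad m(c,0)=E\{r(T)\mid T>c\}-p.$$
As $r$ is nondecreasing, $m(Y)$ is a nondecreasing function of $T$ for each fixed $C$. The stochastic improvement within each response group therefore makes the conditional covariance nonnegative. Thus $\langle b^*,\mu\rangle/\|b^*\|^2\ge1-o(1)$, and Lemma B proves (b). ∎

*Proof of Corollary 1.* Use dyadic partitions of $[0,\tau]$, crossed with the event indicator.

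We first check that $\eta\to0$ whenever $d\to\infty$ and $\delta\to0$. By Bayes' formula, $m$ converges uniformly to its value $m^0$ at $\delta=0$, and $m^0$ is nonzero. The pooled law of $Y$ is eventually at most twice its value at $\delta=0$. Under the latter law, the cell averages of $m^0$ converge to $m^0$ in $L^2$ by martingale convergence. Since $m_d$ is the best cellwise constant approximation to $m$, it follows that $\eta\to0$.

For (a), supply $\kappa$, and take $j_0=1$ and $d\asymp1/\delta$. Then $n_*\asymp\delta^{-2}$, so (5) holds. Apply Theorem 3.

For (b), fix $\beta=1/4$ and take $d\asymp n^{1/4}$. Estimate $m$ from the first $\lfloor\sqrt n\rfloor$ patients. Let $\hat V$ be the average of $\hat m(Y)^2$ over the next $\lfloor\sqrt n\rfloor$ patients. By (7) and the law of large numbers, $\hat V/\|m\|^2\to1$ in probability.

Run the design on the remaining patients, with their number as the cap. Use $j_0=1$ and $\tilde\kappa=\sigma/(n\hat V)^{1/2}$, or $\tilde\kappa=0$ if $\hat V=0$. Conditionally on the preliminary data, the test is valid by Theorem 2.

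Along any sequence of preliminary data with $\hat V/\|m\|^2\to1$, Lemmas B and C apply with $b^*=\tilde\kappa m$ and $n_0/n\to1$. The conditional power is
$$\Phi(\sigma\kappa/\tilde\kappa-z_\alpha)+o(1)=\Phi(\sqrt n\,\rho R-z_\alpha)+o(1).$$
Bounded convergence completes the proof. ∎

### D. Proof of Theorem 4

Put $\tilde X=2X-1$ and $h=2m$. On $\mathcal P(\rho,R,d)$ we have
$$E(\tilde X\mid Y)=h(Y),\qquad \|h\|=R,\qquad \mu=\rho h.$$

**Upper bounds in (a).** Take $2k$ patients. From the first $k$, compute
$$\hat h(y)=\frac dk\sum_{j\le k}\tilde X_j\,1\{Y_j\text{ is in the cell of }y\}.$$
Reject if
$$U:=\sum_{j>k}A_j\hat h(Y_j)>\Big\{2\log(1/\alpha)\sum_{j>k}\hat h(Y_j)^2\Big\}^{1/2}.$$
This test is valid by Hoeffding's inequality, applied conditionally on the first half and on all the $Y_j$.

On the class, $\langle\hat h,h\rangle=k^{-1}\sum_{j\le k}\tilde X_jh(Y_j)$ has mean $R^2$ and variance at most $R^2/k$. Also $E\|\hat h\|^2\le Q:=R^2+d/k$. Therefore
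$$EU=k\rho R^2,\qquad \mathrm{var}\,U\le2kQ,\qquad E\sum_{j>k}\hat h(Y_j)^2\le kQ.$$
By the inequalities of Chebyshev and Markov, the power is at least $1-\beta$ once
$$k^2\rho^2R^4\ge K(kR^2+d),$$
where $K$ depends only on $\alpha$ and $\beta$. This holds for some $k$ of order $(1+\rho\sqrt d)n_*$.

Replacing $\tilde X$ by $A$ in $\hat h$ replaces $(\rho,R)$ by $(1,\rho R)$ in this calculation. That gives the upper bound on $n_{\rm without}$.

**A family of alternatives.** Put $D=d/2$. Pair the first cell with the last; we call this the outer pair. Pair the other cells consecutively to form $D-1$ inner pairs. Let $\zeta(y)$ be $-1$ on the earlier cell of a pair and $1$ on the later cell.

Give the outer pair the sign $\xi_\ell=1$, and give the inner pairs independent fair signs $\xi_\ell$. On pair $\ell$, set $h=R\xi_\ell\zeta$. Define $P_\xi$ and $Q_\xi$ by their densities relative to the uniform law of $(A,\tilde X,T)$:
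$$P_\xi:\ (1+\rho A\tilde X)\{1+h(T)\tilde X\},\qquad Q_\xi:\ 1+\rho A\tilde X+h(T)\tilde X.$$
The outer pair ensures that $\int_0^th\le0$ for all $t$, which is equivalent to $S_r\ge S_{nr}$. Thus $P_\xi\in\mathcal P(\rho,R,d)$. Summing over $\tilde X$ shows that $Q_\xi\in H_0$.

By Pinsker's inequality, a valid test with power $1-\beta$ requires a Kullback–Leibler divergence of at least $2(1-\alpha-\beta)^2$, in either direction, between any null mixture and any alternative mixture.

**Lower bound on $n_{\rm with}$.** For the pair $P,P_0$ of Lemma A, the divergence is at most $n\log(1+\|\mu\|^2)\le n\rho^2R^2$. So $n_{\rm with}$ is at least of order $n_*$. It remains to treat the case $\rho^2D\ge1$.

Mix $Q_\xi$ and $P_\xi$ over $\xi$. Condition on the pair to which each patient belongs; these memberships have the same law throughout. The pairs are then independent, so their divergences add.

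Within a pair, use the reference law with density $1+\rho A\tilde X$. Relative to it, $P_\xi$ and $Q_\xi$ have densities $1+R\xi_\ell f$ and $1+R\xi_\ell g$, where
$$f=\zeta\tilde X,\qquad g=\frac{\zeta\tilde X}{1+\rho A\tilde X}.$$
Under the reference law, $f$ and $g$ are centred, and
$$Ef^2=Efg=1,\qquad Eg^2=\lambda:=\frac1{1-\rho^2}\le\frac43.$$

Each patient in the outer pair contributes at most the $\chi^2$ divergence of $Q_\xi$ from $P_\xi$. This is at most $R^2(\lambda-1)/(1-R)\le3\rho^2R^2$.

For an inner pair with $k$ patients, let $L_1$ and $L_0$ be the densities of the alternative and null mixtures. Put
$$\psi(x)=\tfrac12\{(1+R^2x)^k+(1-R^2x)^k\}.$$
Then $EL_1^2=EL_0L_1=\psi(1)$ and $EL_0^2=\psi(\lambda)$. Since $|f|=1$, the arithmetic–geometric mean inequality gives $L_1\ge(1-R^2)^{k/2}$. The divergence of $L_0$ from $L_1$ is therefore at most
$$E\frac{(L_0-L_1)^2}{L_1}\le\frac{\psi(\lambda)-\psi(1)}{(1-R^2)^{k/2}}\le3\rho^2R^4\,k(k-1)(1+3R^2)^{k-2}.$$
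For the last step we used
$$\psi(\lambda)-\psi(1)\le(\lambda-1)\psi'(\lambda),\qquad \psi'(\lambda)\le k(k-1)R^4\lambda(1+R^2\lambda)^{k-2},$$
together with $(1+R^2\lambda)/\sqrt{1-R^2}\le1+3R^2$ and $\lambda^2/(1-R^2)\le3$.

The count $k$ is binomial with parameters $n$ and $1/D$. Averaging over it and adding the pairs bounds the total divergence by
$$\frac{3n\rho^2R^2}D+\frac{3n^2\rho^2R^4}D\exp\Big(\frac{3nR^2}D\Big).$$
If $n\le c\sqrt D/(\rho R^2)$ and $\rho^2D\ge1$, this is at most $3c+3c^2e^{3c}$. Taking $c$ small shows that $n_{\rm with}$ is at least of order $\rho\sqrt d\,n_*$.

**Lower bound on $n_{\rm without}$.** Under $P_\xi$, the pair $(A,T)$ has density $1+\rho R\xi_\ell\zeta A$. Under $Q_\xi$ it is uniform. Put $x=n\rho^2R^2/D$.

The outer pair contributes at most $x$ to the divergence of the alternative mixture from the uniform law. An inner pair with $k$ patients contributes at most
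$$\tfrac12\{(1+\rho^2R^2)^k+(1-\rho^2R^2)^k\}-1,$$
whose mean over $k$ is at most $\cosh x-1$. For $x\le1$, the total is thus at most $x+Dx^2$. If $n\le c\sqrt D/(\rho^2R^2)$ with $c\le1$, it is at most $c+c^2$. This completes (a).

**Proof of (b).** Suppose that $\rho^2d\to0$. Use Theorem 3 with the given cells, the true $\kappa$ and the cap $\lceil n_*\rceil$. Let $j_0/n_*\to0$ slowly enough for (5) to hold. The theorem applies along every sequence of laws from the classes, so the convergence of the power is uniform.

Conversely, suppose that $\rho^2d$ is bounded away from zero along a subsequence, so that $D\to\infty$. Suppose that tests $\phi$ as in (b) exist, on $n=(1+o(1))n_*$ patients. Let $\ell(j)$ be the pair of patient $j$, and put
$$Z_\xi=n^{-1/2}\sum_{j\le n}A_j\,\xi_{\ell(j)}\,\zeta(Y_j).$$
By Lemma A, $E_{P_\xi}|\phi-1\{Z_\xi>z_\alpha\}|\to0$ uniformly in $\xi$.

Draw $\xi$ from its prior and the data from $P_\xi$. Then draw a second copy $\xi'$ from the posterior, independently of $\xi$ given the data. Both $(\xi,\text{data})$ and $(\xi',\text{data})$ have the same law. Hence
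$$P\big(1\{Z_\xi>z_\alpha\}\ne1\{Z_{\xi'}>z_\alpha\}\big)\to0. \tag{8}$$
We show that this is impossible.

Let $\gamma$ be the fraction of patients in pairs where $\xi$ and $\xi'$ differ. For an inner pair with $k$ patients, the two likelihoods $q_+$ and $q_-$ have Hellinger affinity $(1-R^2)^{k/2}$. By the Cauchy–Schwarz inequality,
$$P(\xi_\ell\ne\xi_\ell'\mid k)=\int\frac{q_+q_-}{q_++q_-}\ge\tfrac12(1-R^2)^k.$$
Therefore
$$E\gamma\ge\tfrac12(1-1/D)(1-R^2)(1-R^2/D)^{n-1}.$$
Since $nR^2/D=O(1/(\rho^2d))$ is bounded, there is $c>0$ such that eventually $E\gamma\ge2c$. In particular, $P(\gamma\ge c)\ge c$.

The law of $A$ given $X$ is the same for all $\xi$, so the posterior depends only on the $X_j$ and $Y_j$. Given these variables, $\xi$ and $\xi'$, the $A_j$ are independent with means $\rho\tilde X_j$.

Write $Z_\xi=U+V$ and $Z_{\xi'}=U-V$, where $U$ sums over the pairs on which the signs agree and $V$ over the others. Then $U$ and $V$ are conditionally independent, and $V$ has conditional variance $\gamma(1-\rho^2)$.

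The variables $Z_\xi$ and $Z_{\xi'}$ are bounded in probability, and hence so is $U$. Choose $K$ such that
$$P(|U-z_\alpha|\le K,\ \gamma\ge c)\ge c/2.$$
On $\{\gamma\ge c\}$, the Berry–Esseen theorem bounds the conditional probability of $|V|>K$ away from zero, whatever the conditional mean of $V$. So $P(|V|>|U-z_\alpha|)$ is bounded away from zero. On this event the two indicators in (8) differ, a contradiction.

**Proof of (c).** The two laws have the same $m$ and the same law of $Y$. Put
$$Z_k=\frac{\sum_{j\le k}A_jm(Y_j)}{\sqrt k\,\|m\|}.$$
Suppose that a valid design attains the bound at $P_{2\delta}$ within $n_1$ patients and at $P_\delta$ within $n_2=(4+o(1))n_1$ patients. Let $E_i$ be the event of rejection within $n_i$ patients, so that $E_1\subset E_2$.

By Lemma A, $E_1$ agrees with $\{Z_{n_1}>z_\alpha\}$ up to an event of vanishing probability under $P_{2\delta}$. Likewise, $E_2$ agrees with $\{Z_{n_2}>z_\alpha\}$ under $P_\delta$.

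The $\chi^2$ divergence of $P_\delta$ from $P_{2\delta}$ is $O(\delta^2)$ per patient. If $R$ is bounded away from zero, this is $O(1/n_1)$. For the laws of $(A,Y)$ alone, it is $O(\rho^2R^2)=O(1/n_1)$ for any $R$. In either case the relevant likelihood ratio on $n_1$ patients has a bounded second moment. So the first agreement also holds under $P_\delta$.

It follows that $P_\delta(Z_{n_1}>z_\alpha\ge Z_{n_2})\to0$. But under $P_\delta$ the pair $(Z_{n_1},Z_{n_2})$ is asymptotically bivariate normal, with finite means and correlation $1/2$. This is a contradiction. ∎
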